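\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Op}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\SH}{\mathcal{SH}}
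\newcommand{\one}{\mathbf{1}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\title[Symmetric spectra and compact Lie groups]{Symmetric spectra model global homotopy theory of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a monoidal model structure on symmetric spectra which is Quillen equivalent to the global stable homotopy theory of all compact Lie groups, or of any global family. We also show that a model with the flat cofibrations can be compatible with underlying non-equivariant homotopy types if and only if all groups in the family are finite.
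\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Global homotopy theory regards a cohomology theory that exists for all compact Lie groups, such as equivariant $K$-theory or bordism, as a single object. In Schwede's framework \cite{Sch18} this object is an orthogonal spectrum. Let $\F$ be a \emph{global family}, i.e., a non-empty class of compact Lie groups closed under isomorphisms, closed subgroups and quotients. Then orthogonal spectra carry an \emph{$\F$-global model structure}, whose weak equivalences are detected by the $G$-equivariant homotopy groups for $G\in\F$. Hausmann \cite{Hau19} showed that for families of \emph{finite} groups the same homotopy theory is modeled by the symmetric spectra of \cite{HSS00}, which can be based on simplicial sets. His model has since been extended to $G$-global homotopy theory \cite{Len20} and used in the study of ultracommutative ring spectra \cite{LLP25}, always with weak equivalences detected by finite groups. The descriptions of global spectra for all compact Lie groups, as a partially lax limit \cite{LNP22} or by a universal property \cite{BL26}, do not involve symmetric spectra. Indeed, the restriction to finite groups has been considered necessary: \cite[Rem.~4.3.21]{Sch18} states that symmetric spectra cannot model global homotopy types for all compact Lie groups, on the grounds that groups of positive dimension have no faithful permutation representations.

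Here we determine to what extent this restriction is needed. Our main result removes it from Hausmann's theorem, keeping both the category and the cofibrations:

\begin{Theorem*}[Theorem \ref{theo:quillen}]
Let $\F$ be any global family, for example that of all compact Lie groups. Then symmetric spectra of spaces or simplicial sets admit a proper, cofibrantly generated and monoidal model structure, with the flat cofibrations, which is Quillen equivalent to orthogonal spectra with the $\F$-global model structure. The underlying $\infty$-categories are equivalent as symmetric monoidal $\infty$-categories.
\end{Theorem*}

This is a special case of a classification. Hausmann's model structure is a left Bousfield localization of a \emph{global level model structure}, and we find all stable homotopy theories that arise as monoidal localizations of the latter. Call a small stable $\infty$-category \emph{countable} if its homotopy category has countably many isomorphism classes and countable morphism sets.

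\begin{Theorem*}[Theorem \ref{theo:stablemod}]
A presentably symmetric monoidal stable $\infty$-category is modeled by a monoidal left Bousfield localization of the global level model structure if and only if it is a symmetric monoidal Bousfield localization of $\Ind(\E)$ for a countable stable symmetric monoidal $\infty$-category $\E$ with biexact tensor product.
\end{Theorem*}

Hausmann's comparison has one further property. It is given by the forgetful functor, so the global homotopy type of a symmetric spectrum refines its usual stable homotopy type. Our comparison does not have this property, and we show that none can. This gives a precise form of Schwede's remark.

\begin{Theorem*}[Theorem \ref{theo:obstruction}]
The $\F$-global homotopy category is modeled by a model structure on symmetric spectra with the flat cofibrations, compatibly with underlying non-equivariant homotopy types, if and only if all groups in $\F$ are finite.
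\end{Theorem*}

The ``if'' part is Hausmann's. The obstruction for the other families is the rational cohomology of $BU(1)$.

The idea of the construction is to use subgroups of symmetric groups to store combinatorial data. A suitable collection of them encodes a category $\J$ of labeled partitioned sets, and evaluation at these groups localizes symmetric spectra to $\J$-diagrams of spectra. The category $\J$ in turn encodes diagrams of commutative algebras with pointed modules. The central step is Proposition \ref{prop:rigidity}, which recovers symmetric monoidal functors from such diagrams by means of square-zero extensions.

Several earlier ideas enter. Presenting a homotopy theory as a localization of a diagram category is due to Dugger \cite{Dug01}, and to Nikolaus and Sagave \cite{NS17} in the monoidal case. There the diagram category depends on the theory to be presented, whereas here the category and its smash product are fixed in advance. We use that every $\infty$-category is a localization of a poset \cite{BK12,Ker}; an operadic relative of this is due to Pratali \cite{Pra25}. Inverting an object by a telescope is familiar from motivic homotopy theory, cf.\ \cite{Rob15}. We point out that our model structures depend on choices, that the comparison is a chain of Quillen equivalences, and that we make no claim about strictly commutative ring spectra.

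The paper is \textbf{organized} as follows: Section \ref{sec:def} constructs the localization from symmetric spectra to $\J$-diagrams (Proposition \ref{prop:diagrams}). Section \ref{sec:tensor} shows that these diagram categories are universal (Theorem \ref{theo:universal}). The model structures are obtained in Section \ref{sec:model} and compared to orthogonal spectra in Section \ref{sec:comparison}. Section \ref{sec:underlying} contains the obstruction.

\section{Symmetric spectra}\label{sec:def}
\subsection{Conventions}
A morphism $f$ of symmetric spectra is a \emph{global level equivalence} (\emph{global level fibration}) if $f_n^H$ is a weak equivalence (fibration) for all $n$ and all $H\leq\Sigma_n$. Together with the flat cofibrations, these classes form the \emph{global level model structure}. It is proper, cofibrantly generated, simplicial and monoidal, and geometric realization is a strong monoidal Quillen equivalence from the simplicial to the topological version \cite[Sec.~2]{Hau19}. We write $\Lev$ for the underlying presentably symmetric monoidal $\infty$-category, and $\Sp$ for the $\infty$-category of spectra. Until Section \ref{sec:model} we work with simplicial sets.

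A \emph{Bousfield localization} is a left adjoint functor between presentable $\infty$-categories whose right adjoint is fully faithful. A \emph{Dwyer--Kan localization} is a functor which is universal among those inverting some class of morphisms. We need two results on the latter.
\begin{enumerate}[(DK1)]
\item Every small $\infty$-category is a Dwyer--Kan localization of a poset \cite[Tag 02MD]{Ker}.
\item Let $q:\B\to\B'$ be a functor of ordinary categories. Suppose that for every $m\geq0$ and every $\sigma:[m]\to\B'$ the category of functors $x:[m]\to\B$ equipped with an isomorphism $qx\cong\sigma$ is weakly contractible. Then $q$ is a Dwyer--Kan localization \cite[Key Lemma 1.3.6]{Hin16}.
\end{enumerate}

\subsection{Evaluations}
A \emph{permutation group} is a pair $c=(M,G)$ of a finite set $M$ and a subgroup $G\leq\Sigma_M$. Products are defined by $(M,G)\times(N,H)=(M\sqcup N,G\times H)$. The \emph{restriction} of $c$ to a $G$-invariant subset is that subset together with the image of $G$ in its symmetric group. For a symmetric spectrum $X$ we put
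\[ X(c)=X(M)^G. \]
This functor is corepresented by the global free spectrum $P_c=(F_MS^0)/G$, and $P_c\wedge P_d\cong P_{c\times d}$. The morphisms $P_c\wedge(\partial\Delta^n_+\to\Delta^n_+)$ generate the flat cofibrations.

Fixed points commute with wedges and with pushouts along monomorphisms. So the evaluations are jointly conservative functors from $\Lev$ to based spaces which preserve colimits as well as limits. In particular, the $P_c$ generate $\Lev$ under colimits.

For $c=(M,G)$, $d=(N,H)$ and any symmetric spectrum $Y$ there is a natural isomorphism
\begin{equation}\label{eq:smash}
(P_d\wedge Y)(c)\ \cong\bigvee_{[\alpha]\in(\Inj(N,M)/H)^G}Y(M-\alpha(N))^G.
\end{equation}
Indeed, $(F_NS^0\wedge Y)(M)$ is the wedge of the $Y(M-\alpha(N))$ over all injections $\alpha$, and $H$ permutes these freely. Note that $[\alpha]$ is $G$-fixed if and only if $\alpha(N)$ is $G$-invariant and $\alpha^{-1}G\alpha\leq H$.

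\subsection{Labeled partitions}
Let $K$ be a simplicial complex with vertex set $V$. We count the empty set as a simplex.

\begin{Def}[Labeled partitions]
An object $x$ of the category $\J_K$ is a finite set $I$, a labeling $\ell:I\to V\sqcup\{0,*\}$ and a partition of $I$ into non-empty \emph{blocks}, such that for each block $b$
\begin{itemize}
\item the set $\ell(b)\cap V$ is a simplex of $K$, and
\item at most one element of $b$ has the label $*$.
\end{itemize}
A morphism is a label-preserving injection which maps each block into a block. Disjoint union makes $\J_K$ symmetric monoidal.
\end{Def}

For the rest of this section $V$ is countable. We assign distinct primes $p\geq5$ to the labels and write $p_i$ for the prime assigned to $\ell(i)$. Let $\Aff(p)$ be the group of affine permutations of $\mathbb{F}_p$, and let $\Gamma_p=\Aff(p)\times\Sigma_3$ act on $\mathbb{F}_p\times\underline{3}$. To an object $x$ we associate the permutation group $c_x=(M_x,G_x)$ given by
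\[ M_x=\coprod_{i\in I}\mathbb{F}_{p_i}\times\underline{3},\qquad G_x=\prod_{i\in I}\Aff(p_i)\times\prod_{\text{blocks}}\Sigma_3. \]
Here $G_x$ acts on the $i$-th summand through the $i$-th affine group and the copy of $\Sigma_3$ indexed by the block of $i$. We further put $t=(\underline{2},\Sigma_2)$.

\begin{Def}[Special groups]
A permutation group is \emph{special} if it is isomorphic to $c_x\times t^n$ for some $x\in\J_K$ and $n\geq0$.
\end{Def}

Special groups are closed under products and under restriction to invariant subsets.

\begin{Lemma}\label{lem:groups}
Let $(M,G)=c_x\times t^n$ and $(N,H)=c_{x'}\times t^m$. Then the evident map
\[ \J_K(x',x)\times\Inj(\underline{m},\underline{n})\to(\Inj(N,M)/H)^G \]
is bijective.
\end{Lemma}
\begin{proof}
We first show that $\Gamma_p$ is its own normalizer in the symmetric group of $\mathbb{F}_p\times\underline{3}$. The translations form the unique Sylow $p$-subgroup $C_p$ of $\Gamma_p$. Its centralizer $C_p\times\Sigma_3$ has a unique Sylow $3$-subgroup. A normalizing permutation permutes the orbits of each of these two subgroups, so it lies in $\Sigma_p\times\Sigma_3$. Its first component normalizes $C_p$ and is therefore affine.

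The map in the statement is clearly well-defined and injective. Let $\alpha$ represent a $G$-fixed class and let $O'$ be an $H$-orbit, so that $\alpha(O')$ is a union of $G$-orbits. We claim that it is a single orbit. If $|O'|=2$ this holds because $G$ has no fixed points. Otherwise $H$ acts on $O'$ through some $\Gamma_p$, and every non-trivial element of $\Gamma_p$ moves at least $2p$ of the $3p$ points. Every $G$-orbit contains the support of a non-trivial element of $G$. So each $G$-orbit in $\alpha(O')$ has at least $2p$ points, which proves the claim.

Comparing sizes of orbits, we see that $\alpha$ induces an injection $\underline{m}\to\underline{n}$ and a label-preserving injection $f:I'\to I$. On the orbit indexed by $i\in I'$ it is given by a permutation that normalizes $\Gamma_{p_i}$, hence by an element $(a_i,\tau_i)\in\Gamma_{p_i}$. Let $i$ and $j$ lie in the same block of $x'$, and let $b$ and $b'$ be the blocks of $f(i)$ and $f(j)$. The condition $\alpha^{-1}G\alpha\leq H$ implies
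\[ \tau_i^{-1}\sigma_b\tau_i=\tau_j^{-1}\sigma_{b'}\tau_j\quad\text{for all }\sigma\in\prod_{\text{blocks of }x}\Sigma_3. \]
This forces $b=b'$, and then $\tau_i=\tau_j$ since $\Sigma_3$ has trivial center. So $f$ is a morphism in $\J_K$, and $\alpha$ differs from the associated injection by an element of $H$.
\end{proof}

\subsection{Localization to diagrams of spectra}
We equip $\Fun(\J_K,\Sp)$ with the Day convolution product. It is then the free presentably symmetric monoidal stable $\infty$-category on the symmetric monoidal category $\J_K^{\op}$ \cite[Sec.~4.8.1]{HA}.

\begin{Prop}\label{prop:diagrams}
For countable $K$ there is a symmetric monoidal Bousfield localization $\Lev\to\Fun(\J_K,\Sp)$ which preserves finite limits.
\end{Prop}
\begin{proof}
\emph{Step 1.} Consider the morphisms of $\Lev$ which induce equivalences on the evaluations at all special groups. They form a strongly saturated class of small generation \cite[Prop.~5.5.4.16]{HTT}. By \eqref{eq:smash} this class is closed under smashing with every $P_d$, hence with every object. So inverting it is a symmetric monoidal Bousfield localization $\Lev\to\Lev_0$. The $P_c$ with $c$ special generate $\Lev_0$ under colimits, since they corepresent jointly conservative functors.

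Let $\lambda:P_t\wedge S^1\to\mathbb{S}$ be adjoint to the identification $S^1=(S^2)^{\Sigma_2}=\mathbb{S}(t)$. Let $\Lev_1$ be the Bousfield localization of $\Lev_0$ at the morphisms $P_c\wedge\lambda$ for special $c$. This is again symmetric monoidal, because special groups are closed under products. The object $S^1$ is invertible in $\Lev_1$, so $\Lev_1$ is stable. It is generated by the $P_{c_x}$ under colimits and shifts.

\emph{Step 2.} For $x\in\J_K$ we define a symmetric spectrum $E_xX$ by
\[ (E_xX)_n=X(c_x\times t^n). \]
The group $\Sigma_n$ permutes the copies of $t$, and the structure maps are the fixed points of the generalized structure maps of $X$. Passing to non-equivariant stable homotopy types gives a colimit-preserving functor $E_x:\Lev\to\Sp$, which factors through $\Lev_0$. By \eqref{eq:smash} and Lemma \ref{lem:groups},
\begin{equation}\label{eq:Ex}
E_x(P_{c_{x'}\times t^m})\cong\bigvee_{f\in\J_K(x',x)}S^{I-f(I')}\wedge F_mS^0.
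\end{equation}
In these terms $E_x(P_{c_{x'}\times t^m}\wedge\lambda)$ is a wedge of suspensions of the standard stable equivalence $F_{m+1}S^1\to F_mS^0$ of \cite[Sec.~3.1]{HSS00}. Hence $E_x$ factors through $\Lev_1$.

If $X$ is level fibrant and local for $\Lev_1$, then $E_xX$ is an $\Omega$-spectrum with $0$-th space $X(c_x)$. It follows that on $\Lev_1$ the exact functor $E_x$ is the mapping spectrum $\map(P_{c_x},-)$. In particular, the $P_{c_x}$ are compact generators of $\Lev_1$.

\emph{Step 3.} Put $T_x=P_{c_x}\wedge S^I$. For $f:x'\to x$ let $T_x\to T_{x'}$ be adjoint to the inclusion
\[ S^I\cong S^{I-f(I')}\wedge S^{I'}\hookrightarrow T_{x'}(c_x) \]
of the wedge summand indexed by $f$. This defines a strong symmetric monoidal functor from $\J_K^{\op}$ to flat symmetric spectra. It extends to a symmetric monoidal left adjoint $\Fun(\J_K,\Sp)\to\Lev_1$, which sends the representable functors to the compact generators $T_x$. By \eqref{eq:Ex} the induced maps
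\[ \Sigma^\infty_+\J_K(x',x)\to\map(T_x,T_{x'})\simeq\Omega^IE_x(T_{x'}) \]
are equivalences. So the extension is an equivalence.

\emph{Step 4.} The $E_x$ are exact and jointly conservative on $\Lev_1$. It therefore remains to see that $E_x:\Lev\to\Sp$ preserves pullbacks. It takes them to levelwise homotopy pullbacks of symmetric spectra. These are also stable homotopy pullbacks, because the suspension of the levelwise homotopy fiber of a morphism maps to its mapping cone by a stable equivalence \cite[Sec.~4.2]{Hau19}.
\end{proof}

\section{Tensor categories}\label{sec:tensor}
\subsection{Definition and quotients}
By a \emph{tensor category} we mean a small stable symmetric monoidal $\infty$-category whose tensor product is exact in each variable. A \emph{tensor functor} is an exact symmetric monoidal functor. Tensor categories are the commutative algebras for a tensor product of small stable $\infty$-categories. That tensor product preserves colimits in each variable, and filtered colimits are computed on underlying $\infty$-categories \cite[Sec.~4.8.1 and Prop.~1.1.4.6]{HA}.

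For a small $\infty$-category $\B$, let $\St(\B)\subseteq\Fun(\B^{\op},\Sp)$ be the stable subcategory generated by the representable functors. Exact functors out of $\St(\B)$ are the same as functors out of $\B$. If $\B$ is symmetric monoidal, then $\St(\B)$ is a tensor category with the corresponding monoidal universal property.

An exact functor $F:\D\to\E$ factors through a conservative functor on the Verdier quotient $\D/\ker F$. This is a factorization of tensor functors if $F$ is a tensor functor. We call $F$ a \emph{quotient functor} if $\D/\ker F\to\E$ is an equivalence. In that case $\Ind(F)$ is a Bousfield localization. For these facts and the universal property of the quotient see \cite[Sec.~I.3]{NS18}. Comparing universal properties shows that quotient functors compose, and that $\St$ takes Dwyer--Kan localizations to quotient functors.

\begin{Lemma}\label{lem:fractions}
An exact functor $F:\D\to\E$ is a quotient functor if and only if it is essentially surjective and every morphism $Fx\to Fy$ in $\Ho(\E)$ has the form $F(g)F(w)^{-1}$ for some $x\xleftarrow{w}x'\xr{g}y$ with $F(w)$ invertible.
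\end{Lemma}
\begin{proof}
The second condition says that the conservative functor $\bar F:\D/\ker F\to\E$ is full on homotopy categories. We show that it is then also faithful. Suppose that $\bar F(g)=0$ for $g:x\to y$, and let $i:y\to C$ be the cofiber of $g$. Then $\bar F(i)$ has a retraction, which lifts to some $r:C\to y$. By conservativity $ri$ is invertible, so $g=0$.
\end{proof}

\subsection{Algebras and pointed modules}
Let $\Op$ be the operad with two colors $\mathsf{r},\mathsf{n}$ and the following operations. There is a unique operation with output $\mathsf{r}$ if all inputs are $\mathsf{r}$, a unique operation with output $\mathsf{n}$ if at most one input is $\mathsf{n}$, and there are no others. Nullary operations are included. We write $\A(\V)$ for the $\infty$-category of $\Op$-algebras in $\V$.

Its objects are pairs $(R,N)$ of a commutative algebra $R$ and an $R$-module $N$, together with a module map $R\to N$, the \emph{pointing}. Indeed, restriction to the usual operad for algebras and modules gives a functor from $\A(\V)$ to pairs under $(\one,\one)$. Passing to Ind-objects, we may assume that $\V$ is presentable. Then both sides are monadic over $\V\times\V$, and the functor identifies the free objects $(\Sym X,\Sym X\otimes(\one\oplus Y))$. So it is an equivalence. The initial object of $\A(\V)$ is $(\one,\one)$.

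We also use the trivial square-zero extension $R\oplus N$ of a commutative algebra by a module \cite[Sec.~7.3.4]{HA}. It is a commutative algebra, functorial in the pair $(R,N)$. It comes with natural algebra maps $R\to R\oplus N\to R$, and its underlying $R$-module is the direct sum.

\begin{Prop}[Rigidity]\label{prop:rigidity}
Let $F:\Q\to\E$ be a conservative tensor functor, and let $\alpha:\A(\E)\to\A(\Q)$ be a functor with $F_*\alpha\simeq\id$. Then there is a tensor functor $s:\E\to\Q$ with $Fs\simeq\id$ and $s_*\simeq\alpha$.
\end{Prop}
\begin{proof}
We repeatedly use that a morphism in $\Q$ is an equivalence as soon as its image under $F$ is. Let $\rho(R)$ be the algebra part of $\alpha(R,R)$, and let $\nu(R,N)$ be the module part of $\alpha(R,N)$. The natural morphism $(R,R)\to(R,N)$ identifies the algebra part of $\alpha(R,N)$ with $\rho(R)$. So we can view $\rho$ as a commutative algebra in $\V=\Fun(\A(\E),\Ind(\Q))$, with the pointwise tensor product, and $\nu$ as a pointed $\rho$-module. The pointing $\rho(R)\to\nu(R,R)$ is an equivalence for every $R$.

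\emph{Step 1: The module $\nu$ is determined by $\rho$.} Consider the natural morphisms
\[ (R,N)\longleftarrow(R,R\oplus N)\longrightarrow(R\oplus N,R\oplus N)\longrightarrow(R,R) \]
in $\A(\E)$, all of which lie under $(R,R)$. The module $R\oplus N$ is pointed by the first summand, and the left arrow is the sum of the pointing of $N$ and the identity. Applying $\nu$ gives morphisms of $\rho$-modules in $\V$
\begin{align*}
\nu(R,N)&\longleftarrow\fib\big(\nu(R,R\oplus N)\to\nu(R,R)\big)\\
&\longrightarrow\fib\big(\nu(R\oplus N,R\oplus N)\to\nu(R,R)\big)\simeq\fib\big(\rho(R\oplus N)\to\rho(R)\big).
\end{align*}
Under $F$ they become the identity of $N$. Hence there is an equivalence of $\rho$-modules
\begin{equation}\label{eq:module}
\nu(R,N)\simeq\fib\big(\rho(R\oplus N)\to\rho(R)\big).
\end{equation}

\emph{Step 2: A telescope.} The tensor product in $\CAlg(\E)$ is the coproduct, and the forgetful functor to $\E$ is symmetric monoidal. Let $\Q_0$ be the quotient of $\St(\CAlg(\E))$ by the kernel of the induced tensor functor to $\E$. We obtain a factorization of the forgetful functor as
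\[ \CAlg(\E)\xr{h}\Q_0\xr{F_0}\E \]
with $F_0$ conservative. Define
\[ \sigma:\E\to\Q_0,\qquad\sigma(X)=\fib\big(h(\one\oplus X)\to h(\one)\big), \]
and put $e=\sigma(\one)$. We have $F_0\sigma\simeq\id$, so $\sigma$ is exact. The natural algebra maps $(\one\oplus\one)\otimes R\to R\oplus R\leftarrow\one\oplus R$ induce morphisms
\[ e\otimes h(R)\longrightarrow\fib\big(h(R\oplus R)\to h(R)\big)\longleftarrow\sigma(F_0h(R)), \]
and both become equivalences under $F_0$. So the exact functors $e\otimes-$ and $\sigma F_0$ agree after composition with $h$. By the universal properties of $\St$ and of the quotient,
\begin{equation}\label{eq:e}
e\otimes-\ \simeq\ \sigma F_0\ :\ \Q_0\to\Q_0.
\end{equation}
The functor $F_0$ induces a morphism of $\Q_0$-modules
\begin{equation}\label{eq:telescope}
\operatorname{colim}\big(\Q_0\xr{e\otimes-}\Q_0\xr{e\otimes-}\cdots\big)\longrightarrow\operatorname{colim}\big(\E\xr{F_0e\otimes-}\E\xr{F_0e\otimes-}\cdots\big).
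\end{equation}
The transition functors on the right are equivalences, because $F_0e\simeq\one$. We claim that \eqref{eq:telescope} is an equivalence, which can be checked on homotopy categories. It is essentially surjective because $F_0$ is. It is faithful because $F_0(g)=0$ implies $e\otimes g=0$, by \eqref{eq:e}. It is full because $F_0$ is surjective on morphisms between objects in the image of $\sigma$, and by \eqref{eq:e} every object is moved into that image by one transition functor.

\emph{Step 3: The functor $s$.} The functor $\rho:\CAlg(\E)\to\CAlg(\Q)$ preserves finite coproducts, since $F_*$ preserves and reflects them. It thus defines a symmetric monoidal functor $\CAlg(\E)\to\Q$ which lifts the forgetful functor along $F$. As $F$ is conservative, this extends to a tensor functor $j:\Q_0\to\Q$ with $Fj\simeq F_0$. By \eqref{eq:module},
\[ j(e)\simeq\nu(\one,\one)\simeq\rho(\one)\simeq\one. \]
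Now apply $\Q\otimes_{\Q_0}-$ to \eqref{eq:telescope}. The transition functors in both sequences become equivalences, and the map of colimits remains one. Hence the tensor functor $\Q\to\Q\otimes_{\Q_0}\E$ is an equivalence. We define $s$ as the composite $\E\to\Q\otimes_{\Q_0}\E\simeq\Q$, so that $sF_0\simeq j$ as tensor functors. Then
\[ Fs\simeq FsF_0\sigma\simeq Fj\sigma\simeq F_0\sigma\simeq\id. \]
Moreover, applying $\CAlg(-)$ to $sF_0h\simeq jh$ shows that $s_*\simeq\rho$ on $\CAlg(\E)$. Here we use that a cocartesian monoidal $\infty$-category is its own category of commutative algebras \cite[Sec.~2.4.3]{HA}.

\emph{Step 4: Pointings.} We can now regard $\nu'(R,N)=s(N)$ as a second pointed $\rho$-module in $\V$. Since $s$ is exact, $\nu'$ also satisfies \eqref{eq:module}. So there is an equivalence $\psi:\nu\to\nu'$ of $\rho$-modules, and it remains to make it respect the pointings $p$ and $p'$.

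Let $c$ be the endofunctor $(R,N)\mapsto(R,R)$ of $\A(\E)$. Precomposition with $c$ fixes $\rho$ and defines an endofunctor $c^*$ of $\rho$-modules. The transformation $c\to\id$ induces a transformation $\gamma:c^*\to\id$ which is the identity on $\rho$. The morphisms $c^*p$ and $c^*p'$ are equivalences, so $u=(c^*p')^{-1}\circ c^*\psi\circ c^*p$ is an automorphism of the $\rho$-module $\rho$. Naturality of $\gamma$ gives $\psi p\simeq p'u$. Therefore $(u^{-1}\otimes_\rho\nu')\circ\psi$ is an equivalence of pointed $\rho$-modules, and $\alpha\simeq s_*$.
\end{proof}

\subsection{Presentations by labeled partitions}
Let $K$ be a simplicial complex of any cardinality and $\Pi$ its poset of simplices, including the empty one. We define a category $\T_K$ as follows. An object is a finite family $(S_b,\varepsilon_b)_{b\in B}$ with $S_b\in\Pi$ and $\varepsilon_b\in\{\mathsf{r},\mathsf{n}\}$. A morphism is a map $f:B\to B'$ with $S_b\subseteq S'_{f(b)}$ which maps the elements of color $\mathsf{n}$ injectively to elements of color $\mathsf{n}$.

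Under disjoint union, $\T_K$ is the symmetric monoidal envelope of the operad $\Pi^{\amalg}\times_{\mathrm{Fin}_*}\Op^{\otimes}$. Algebras over this operad are $\Pi$-diagrams of $\Op$-algebras \cite[Thm.~2.4.3.18]{HA}. So the universal property of the envelope \cite[Prop.~2.2.4.9]{HA} gives an equivalence, natural in the symmetric monoidal $\infty$-category $\V$,
\begin{equation}\label{eq:envelope}
\Fun^{\otimes}(\T_K,\V)\simeq\Fun(\Pi,\A(\V)).
\end{equation}

There is a symmetric monoidal functor $q:\J_K\to\T_K$ which sends a labeled partition to its set of blocks. Here $S_b=\ell(b)\cap V$, and $\varepsilon_b=\mathsf{n}$ if and only if the label $*$ occurs in $b$.

\begin{Lemma}\label{lem:blocks}
The functor $q$ is a Dwyer--Kan localization.
\end{Lemma}
\begin{proof}
We apply (DK2) to a chain $B_0\to\dots\to B_m$ in $\T_K$. An object of the category in question is a chain of label-preserving injections $I_0\to\dots\to I_m$ with compatible surjections $I_k\to B_k$. The fiber over $b$ must have $S_b$ as its set of labels in $V$. It must contain one element labeled $*$ if $\varepsilon_b=\mathsf{n}$, and none otherwise.

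Such an object $z$ can be built inductively, starting from $I_{-1}=\emptyset$. To obtain $I_k$ from $I_{k-1}$, add over each $b\in B_k$ one element for each label in $S_b\cup\{0\}$. Also add an element labeled $*$ if $\varepsilon_b=\mathsf{n}$ and there is not yet one over $b$.

For any object $x$, let $x\cup z$ be the degreewise disjoint union of $x$ and $z$ with the two elements labeled $*$ over each $b$ of color $\mathsf{n}$ identified. This is again an object, functorial in $x$. The natural morphisms $x\to x\cup z\leftarrow z$ contract the category.
\end{proof}

\begin{Theorem}\label{theo:universal}
For every tensor category $\E$ there are a simplicial complex $K$ and a tensor functor $\St(\J_K)\to\E$ which is a quotient functor. If $\E$ is countable, then $K$ can be chosen countable.
\end{Theorem}
\begin{proof}
By (DK1) there is a Dwyer--Kan localization $A\to\A(\E)$ with $A$ a poset. Let $K$ be the complex of finite chains in $A$, and consider the composite
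\[ \pi:\Pi\xr{\max}A^{\triangleleft}\longrightarrow\A(\E)^{\triangleleft}\longrightarrow\A(\E). \]
The empty chain goes to the cone point, and the cone point goes to the initial object. All three functors are Dwyer--Kan localizations. For the first this follows from (DK2), since the fiber over $a_0\leq\dots\leq a_m$ has the initial object $(\{a_0,\dots,a_k\}\cap A)_k$. The second is the cone on a localization, and the third has a fully faithful right adjoint.

By \eqref{eq:envelope}, $\pi$ defines a tensor functor $\St(\T_K)\to\E$. Let $\Q$ be the quotient by its kernel and $F:\Q\to\E$ the induced conservative tensor functor. The canonical functor $\T_K\to\Q$ corresponds to a lift $\Pi\to\A(\Q)$ of $\pi$. Since $F$ is conservative, this lift inverts every morphism that $\pi$ inverts. So it has the form $\alpha\pi$ for a functor $\alpha:\A(\E)\to\A(\Q)$, and $F_*\alpha\simeq\id$.

Proposition \ref{prop:rigidity} provides a tensor functor $s$ with $Fs\simeq\id$ and $s_*\pi\simeq\alpha\pi$. By \eqref{eq:envelope} the second equivalence says that $sF$ and the identity agree on $\T_K$. Hence $sF\simeq\id$, and $F$ is an equivalence. Together with Lemma \ref{lem:blocks}, this shows that $\St(\J_K)\to\St(\T_K)\to\E$ is a quotient functor.

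Now let $\E$ be countable. For $V'\subseteq V$ put $\D(V')=\St(\J_{K'})$, where $K'$ is the full subcomplex on $V'$. This is a full tensor subcategory of $\St(\J_K)$, and every object lies in $\D(V')$ for some finite $V'$. If $V'$ is countable then so is $\D(V')$, because the stable homotopy groups of spheres are countable.

Choose a countable $V_0$ such that $\D(V_0)\to\E$ is essentially surjective. Given a countable $V_k$, there are up to isomorphism only countably many triples consisting of $x,y\in\D(V_k)$ and a morphism between their images in $\Ho(\E)$. So we can choose a countable $V_{k+1}\supseteq V_k$ such that each of these morphisms is a fraction as in Lemma \ref{lem:fractions} with $x'\in\D(V_{k+1})$. By that lemma, $\D(\bigcup_kV_k)\to\E$ is a quotient functor.
\end{proof}

\section{Model structures}\label{sec:model}
\subsection{Stable model structures}
We now combine the two previous sections. The following holds for symmetric spectra of spaces and of simplicial sets.

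\begin{Theorem}[Stable model structures]\label{theo:stablemod}
For a presentably symmetric monoidal stable $\infty$-category $\C$ the following are equivalent:
\begin{enumerate}[(i)]
\item There is a symmetric monoidal Bousfield localization $\Ind(\E)\to\C$ with $\E$ a countable tensor category.
\item There is a monoidal left Bousfield localization of the global level model structure whose underlying symmetric monoidal $\infty$-category is equivalent to $\C$.
\end{enumerate}
In this case the model structure can be chosen proper and cofibrantly generated, and such that geometric realization is a Quillen equivalence between the simplicial and the topological version.
\end{Theorem}
\begin{proof}
Assume (i). Theorem \ref{theo:universal}, applied to $\E^{\op}$, gives a countable $K$ and a quotient tensor functor $\St(\J_K)\to\E^{\op}$. By the universal property, $\St(\J_K)^{\op}\simeq\St(\J_K^{\op})$, and the Ind-completion of the latter is $\Fun(\J_K,\Sp)$. So together with Proposition \ref{prop:diagrams} we obtain a symmetric monoidal Bousfield localization
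\[ \Phi:\Lev\longrightarrow\Fun(\J_K,\Sp)\longrightarrow\Ind(\E)\longrightarrow\C. \]
It preserves finite limits, since the last two functors are exact. We define the weak equivalences to be the morphisms inverted by $\Phi$.

In the simplicial case the level model structure is left proper, combinatorial and simplicial, and $\Phi$ is the localization at a set of morphisms. Hence the left Bousfield localization with these weak equivalences exists and has the same three properties \cite[Prop.~A.3.7.3]{HTT}. Its underlying $\infty$-category is $\C$.

We transfer this model structure to spaces along geometric realization, using \cite[Thm.~11.3.2]{Hir03}. The realizations of the generating acyclic cofibrations are flat cofibrations inverted by $\Phi$. Pushouts along flat cofibrations and transfinite compositions of them are homotopy colimits for the level model structure, so all relative cell complexes are inverted by $\Phi$ as well. The smallness condition holds because flat cofibrations are levelwise closed inclusions. The transferred cofibrations are the flat ones, and the Quillen equivalence of level model structures descends to the localizations.

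The remaining arguments apply to both versions. Left properness is inherited from the level model structure. Every fibration is a global level fibration, so a pullback along it is a pullback in $\Lev$. Since $\Phi$ preserves pullbacks, the model structure is right proper. As $\C$ is stable, a flat cofibration is acyclic if and only if $\Phi$ annihilates its cofiber. The cofiber of a pushout product of flat cofibrations is the smash product of their cofibers, which are flat. Since $\Phi$ is symmetric monoidal, the pushout product axiom follows. The unit is flat. This proves (ii) and the additional claims.

Conversely, (ii) gives a symmetric monoidal Bousfield localization $\Lev\to\C$, and hence one of the form $\Sp\otimes\Lev\to\C$. The evaluation functors on $\Lev$ preserve limits and colimits. So the $\Sigma^\infty P_c$ are compact generators of $\Sp\otimes\Lev$, and
\[ \map(\Sigma^\infty P_c,\Sigma^\infty P_d)\simeq\Sigma^\infty(P_d(c)). \]
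By \eqref{eq:smash} this is a finite wedge of spheres. The generators are countable in number, contain the unit and are closed under tensor products. Hence the compact objects of $\Sp\otimes\Lev$ form a countable tensor category, which proves (i).
\end{proof}

\subsection{Multiplicative properties}
For simplicial sets we also obtain model structures on modules and algebras.

\begin{Prop}\label{prop:monoid}
The model structures on symmetric spectra of simplicial sets constructed in Theorem \ref{theo:stablemod} satisfy the monoid axiom. Hence they lift to modules over any symmetric ring spectrum and to algebras over any commutative one.
\end{Prop}
\begin{proof}
By \eqref{eq:smash} and induction over cells, smashing a flat cofibration with any spectrum gives a monomorphism, and smashing with a flat spectrum preserves global level equivalences. Let $j$ be an acyclic cofibration with cofiber $C$, and let $Y$ be arbitrary. Then $j\wedge Y$ is a monomorphism with cofiber $C\wedge Y$, and $\Phi(C\wedge Y)\simeq\Phi(C)\otimes\Phi(Y)\simeq0$. Pushouts along monomorphisms and transfinite compositions of them compute colimits in $\Lev$, as one checks on evaluations. So $j\wedge Y$ is a weak equivalence, and so is every transfinite composition of pushouts of such morphisms. The second statement follows from \cite[Thm.~4.1]{SS00}.
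\end{proof}

\section{Comparison to orthogonal spectra}\label{sec:comparison}
Let $\F$ be a global family. We write $\Sp_\F$ for the $\infty$-category of orthogonal spectra up to $\F$-equivalence, $\GH_\F$ for its homotopy category, and $\Sp_{\gl}$ in the case of all compact Lie groups. We use the following results from \cite{Sch18}.
\begin{itemize}
\item The $\F$-global model structure is proper, topological, stable and cofibrantly generated (Thm.~4.3.17).
\item The spectra $\Sigma^\infty_+B_{\gl}G$ for $G\in\F$ are compact generators of $\GH_\F$ and represent the functors $\pi_0^G$ (Thm.~4.4.3). The underlying non-equivariant spectrum of $\Sigma^\infty_+B_{\gl}G$ is $\Sigma^\infty_+BG$.
\item Smashing with a flat orthogonal spectrum preserves $\F$-equivalences, and the forgetful functor $\Sp_{\gl}\to\Sp_\F$ is a symmetric monoidal Bousfield localization (Secs.~4.3 and 4.5).
\end{itemize}

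\begin{Lemma}\label{lem:countable}
The compact objects of $\Sp_{\gl}$ form a countable tensor category.
\end{Lemma}
\begin{proof}
The unit is the generator for the trivial group, and the smash product of the generators for $G$ and $H$ is the generator for $G\times H$. So the compact objects form a tensor category.

Every compact Lie group embeds into an orthogonal group, which has only countably many conjugacy classes of closed subgroups \cite[Sec.~1.7]{Pal60}. So there are countably many generators up to isomorphism. The graded morphisms between two of them are the groups $\pi_*^H(\Sigma^\infty_+B_{\gl}G)$. Let $W$ be a faithful $G$-representation. Each of these groups is a sequential colimit of sets of $H$-homotopy classes of maps from a representation sphere to $S^V\wedge(\mathbf{L}(W,V)/G)_+$, where $V$ is an $H$-representation and $\mathbf{L}$ denotes linear isometric embeddings. Source and target have the homotopy type of finite $H$-CW complexes, so these sets are countable. Countability is preserved when we close up under cofibers and retracts.
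\end{proof}

\begin{Theorem}\label{theo:quillen}
For every global family $\F$, symmetric spectra of spaces or simplicial sets admit a proper, cofibrantly generated and monoidal model structure with the flat cofibrations which is connected to the $\F$-global model structure on orthogonal spectra by a chain of Quillen equivalences. Its underlying symmetric monoidal $\infty$-category is equivalent to $\Sp_\F$.
\end{Theorem}
\begin{proof}
By Lemma \ref{lem:countable}, $\Sp_\F$ satisfies condition (i) of Theorem \ref{theo:stablemod}. This gives everything except the chain of Quillen equivalences, and for that it suffices to treat simplicial sets.

A simplicial, cofibrantly generated, proper and stable model category with a set of compact generators is Quillen equivalent, through a chain, to the modules over a spectral category \cite[Thm.~3.3.3]{SS03}. These modules form a combinatorial simplicial model category. We apply this to the $\F$-global model structure. Finally, two combinatorial simplicial model categories with equivalent underlying $\infty$-categories are connected by a chain of Quillen equivalences \cite[Rem.~A.3.7.7]{HTT}.
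\end{proof}

\begin{Example}
Theorem \ref{theo:stablemod} applies in the same way to genuine $G$-spectra for a fixed compact Lie group $G$, which are compactly generated by the orbits. It also applies to modules over a commutative ring spectrum with countable homotopy groups, in particular to the derived category of a countable commutative ring. Each of these is thus modeled by symmetric spectra with their usual smash product.
\end{Example}

\section{Underlying homotopy types}\label{sec:underlying}
Let $\SH$ be the stable homotopy category and $u:\GH_\F\to\SH$ the forgetful functor. The flat cofibrations and the non-equivariant stable equivalences form the \emph{flat stable model structure} on symmetric spectra. It is a simplicial left Bousfield localization of the global level model structure, with homotopy category $\SH$; see \cite{Shi04} and \cite[Appendix]{Hau19}.

\begin{Def}[Compatible models]
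A \emph{compatible model} for $\GH_\F$ consists of a model structure $\M$ on symmetric spectra of spaces or simplicial sets and an equivalence of categories $\Theta:\Ho(\M)\to\GH_\F$, such that
\begin{itemize}
\item the cofibrations of $\M$ are the flat cofibrations,
\item every weak equivalence of $\M$ is a non-equivariant stable equivalence, and
\item $u\Theta$ is isomorphic to the resulting functor $\Ho(\M)\to\SH$.
\end{itemize}
\end{Def}

We do not assume that $\M$ is monoidal or cofibrantly generated, nor that $\Theta$ comes from Quillen functors.

\begin{Theorem}\label{theo:obstruction}
A compatible model for $\GH_\F$ exists if and only if all groups in $\F$ are finite.
\end{Theorem}
\begin{proof}
For a family of finite groups, the flat $\F$-global model structure of \cite[Appendix]{Hau19} is a compatible model.

Now suppose that $\F$ contains a group of positive dimension, and hence $U(1)$, and that $(\M,\Theta)$ is a compatible model. For $n\geq1$ let $Y_n$ be a cofibrant and fibrant model of $\Sigma^{2n}H\mathbb{Q}$ in the flat stable model structure. The identity is a left Quillen functor from $\M$ to that model structure. So $Y_n$ is cofibrant and fibrant in $\M$, and morphisms into $Y_n$ are the same in $\Ho(\M)$ and in $\SH$. The map
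\[ \kappa:\bigvee_{n\geq1}Y_n\longrightarrow\prod_{n\geq1}Y_n \]
represents the canonical morphism from the coproduct to the product in $\Ho(\M)$.

The functor $\pi_0^{U(1)}$ on $\GH_\F$ is represented by a compact object with underlying spectrum $\Sigma^\infty_+BU(1)$. It therefore preserves sums and products, and
\[ \pi_0^{U(1)}(\Theta Y_n)\cong H^{2n}(BU(1);\mathbb{Q})\cong\mathbb{Q}. \]
So $\Theta(\kappa)$ induces the inclusion $\bigoplus_n\mathbb{Q}\to\prod_n\mathbb{Q}$ and is not an isomorphism. We reach a contradiction by showing that $\kappa$ is a weak equivalence in $\M$.

Let $c=(M,G)$ be a permutation group. Non-equivariantly, $P_c$ is the homotopy orbit spectrum of a $G$-action on a sphere of dimension $-|M|$. Its rational cohomology is thus concentrated in degree $-|M|$, and
\begin{equation}\label{eq:connectivity}
\pi_i(Y_n(c))\cong H^{2n-i}(P_c;\mathbb{Q})=0\qquad\text{for }i\neq2n+|M|.
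\end{equation}

Put $Y^{(k)}=\prod_{n\leq k}Y_n$ and $Z_0=*$. Inductively, factor the morphism $Z_{k-1}\vee Y_k\to Y^{(k)}$ in the global level model structure as a flat cofibration followed by an acyclic fibration $Z_k\to Y^{(k)}$. The latter is also an acyclic fibration in $\M$, since the cofibrations agree. The morphism $\bigvee_{n\leq k}Y_n\to Y^{(k)}$ is a weak equivalence in $\M$, because $\Ho(\M)\simeq\GH_\F$ is additive. So the morphisms $\bigvee_{n\leq k}Y_n\to Z_k$ form a weak equivalence between two sequences of cofibrations of cofibrant objects of $\M$. Hence
\[ \bigvee_{n\geq1}Y_n\longrightarrow Z=\operatorname{colim}_kZ_k \]
is a weak equivalence in $\M$.

It remains to consider $Z\to\prod_nY_n$. The $Y_n$ and the $Z_k$ are global level fibrant, hence so are $Z$ and $\prod_nY_n$. On the $i$-th homotopy group of the evaluation at $c$, this morphism is
\[ \operatorname{colim}_k\prod_{n\leq k}\pi_i(Y_n(c))\longrightarrow\prod_{n\geq1}\pi_i(Y_n(c)), \]
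which is bijective by \eqref{eq:connectivity}. So it is a global level equivalence between global level fibrant objects. Since acyclic global level fibrations are weak equivalences in $\M$, Ken Brown's lemma shows that it is a weak equivalence in $\M$. Hence so is $\kappa$.
\end{proof}

\begin{Cor}
Let $\F$ be a global family that contains all finite groups and at least one infinite group. Then the global model structure of \cite{Hau19} is not a left Bousfield localization of a model structure with homotopy category $\GH_\F$ in such a way that the localization is the forgetful functor.
\end{Cor}
\begin{proof}
Such a model structure would be a compatible model for $\GH_\F$.
\end{proof}

\end{document}
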